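# Limits on the Charm Contribution to the Atmospheric Neutrino Flux for Any Production Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on the prompt atmospheric neutrino flux rely on an assumed charm cross section, which is poorly known at large Feynman $x_F$. We derive two limits that assume nothing about its normalization, its $x_F$ dependence or its energy dependence. The first follows from the $V-A$ form of the lepton current. The flux of muon neutrinos of energy $E$ whose partner muon has energy above $\epsilon$ is at least $[E/(E+\epsilon)]^2$ times the neutrino flux at $E+\epsilon$. This holds for any parent spectrum, polarization and form factors, and it is optimal for massless muons. With stochastic muon energy loss included, charm can reproduce at most 22% of the up-going signal flux as unaccompanied down-going muon neutrinos above 100 TeV, and at most 5% above 1 PeV, for $\cos\theta>0.6$. The second limit uses the absence of tau neutrinos in $\bar D^0\Lambda_c$ decays. IceCube's seven tau neutrino candidates restrict this forward component, averaged around a few hundred TeV, to less than half of the measured signal flux at approximately 90% confidence. This is 2.7 times lower than the bound set by the total neutrino flux.

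## I. Introduction

Charm hadrons produced by cosmic rays decay before they interact in the atmosphere. The resulting prompt neutrino flux is nearly isotropic and is hard to separate from the cosmic flux. Because the cosmic ray spectrum falls steeply, a small cross section for forward charm could dominate it.

Halzen and Wille [1,2] set an upper limit on this forward component. They took $d\sigma/dx_F=g(x_F)f(E_p)$ and normalized it to ISR data. They shifted the peak of $g$ by 25%, let $f$ range between the growth of the inelastic and the $c\bar c$ cross sections, and compared the result with the atmospheric $\nu_e$ flux up to 20 TeV. Within this family, charm explained neither the PeV events nor the excess at 30–200 TeV.

Later limits are lower, but each of them also tests a prescribed spectrum. The latest IceCube limit is about 2.6 times the Sibyll 2.3c prediction, and its sensitivity comes from a few TeV to a few tens of TeV [3]. Limits on intrinsic charm use specific models [4–6]. None of these constrains a cross section of arbitrary shape at higher energy. There, to our knowledge, one could only require that the prompt flux not exceed a measured total of neutrinos or of down-going muons [7]. The spectral argument of Ref. [1] has also weakened. Above a break near 30 TeV, the observed flux has an index of 2.7–2.8 [8], close to that of the cosmic rays.

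In this paper we leave the production of charm completely free and use only its decay. Both ingredients have a history.

The veto of atmospheric neutrinos by accompanying muons was proposed in Ref. [9] and extended to charm in Refs. [10,11], for specified production and decay models. Reference [2] noted that forward production alters the veto by other muons in the shower, but not the treatment of the partner muon. What we add is a sharp bound on the passing flux in terms of the neutrino spectrum alone.

It is also well known that flavor distinguishes prompt from cosmic neutrinos [12,13]. We turn the observed tau neutrinos [14] into a limit on a prompt flux of arbitrary spectrum.

Section II derives the inequality for the partner muon. Section III applies it to the southern sky, Section IV gives the limit from tau neutrinos, and Section V concludes.

## II. The Muon Partner of a Prompt Neutrino

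Let $\phi(E)$ be the flux, from a given direction, of $\nu_\mu+\bar\nu_\mu$ created together with a muon in charged-current decays. Let $\phi(E;E_\mu>\epsilon)$ be the part for which that muon has energy above $\epsilon$. We work at tree level and in the usual collinear approximation. We show that, for all $E>0$ and $\epsilon\ge0$,

$$
\phi(E;E_\mu>\epsilon)\;\ge\;\left(\frac{E}{E+\epsilon}\right)^{2}\phi(E+\epsilon). \tag{1}
$$

No property of the parents enters, so Eq. (1) covers any mixture of charm, beauty, kaon and pion decays.

Fix the momenta and spin states of all hadrons in a decay. This fixes the momentum $q=k+p$ of the neutrino–muon pair and the hadronic current $H^\alpha$. The only remaining variable is the direction $(\vartheta,\varphi)$ of the neutrino in the rest frame of the pair, in which phase space is uniform. Define

$$
W^2=q^2,\qquad \delta=\frac{m_\mu^2}{W^2},\qquad \kappa=1-\delta,\qquad t=\frac{1+\cos\vartheta}{2}.
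$$

At high energy, ratios of laboratory energies are ratios of light-cone momenta along the arrival direction, which we take as the polar axis. If $Q$ is the laboratory energy of the pair, then

$$
E=\kappa\,t\,Q,\qquad E_\mu=Q-E .
$$

For a $V-A$ current, the chiral projectors remove the explicit muon mass from the spin sum. In two-component notation the squared amplitude is proportional to ${\rm Tr}[KHPH^\dagger]$. Here $K=k^0+\mathbf k\cdot\boldsymbol\sigma$, $P=p^0+\mathbf p\cdot\boldsymbol\sigma$, and the current has become a complex $2\times2$ matrix $H=(h_{ij})$, which we leave arbitrary. The charge-conjugate decay has the same form with another $H$.

In the rest frame of the pair, $P=W-K$ and $K=\kappa W\chi\chi^\dagger$, where $\chi=(\sqrt t,\;e^{i\varphi}\sqrt{1-t})^T$. Therefore

$$
{\rm Tr}[KHPH^\dagger]=\kappa W^2\left(\chi^\dagger HH^\dagger\chi-\kappa\,|\chi^\dagger H\chi|^2\right). \tag{2}
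$$

The averages over $\varphi$ are

$$
\overline{\chi^\dagger HH^\dagger\chi}=t\,(|h_{11}|^2+|h_{12}|^2)+(1-t)(|h_{21}|^2+|h_{22}|^2),
$$

$$
\overline{|\chi^\dagger H\chi|^2}=|t\,h_{11}+(1-t)h_{22}|^2+t(1-t)(|h_{12}|^2+|h_{21}|^2).
$$

Multiply the first by $t+(1-t)=1$ and collect terms. The probability density of $t$ on $[0,1]$ is then

$$
\rho(t)\propto c_+t^2+c_0\,t(1-t)+c_-(1-t)^2, \tag{3}
$$

with

$$
c_+=|h_{12}|^2+\delta|h_{11}|^2,\qquad c_-=|h_{21}|^2+\delta|h_{22}|^2,
$$

$$
c_0=\kappa\,|h_{11}-h_{22}|^2+\delta\sum_{ij}|h_{ij}|^2 .
$$

This is the standard helicity decomposition [15], written in a basis where all three coefficients are nonnegative even for a massive muon. As a check, $H\propto 1$ describes $K\to\mu\nu$ and gives a flat distribution with a rate suppressed by $\delta$.

The ratio $\rho(t)/t^2$ is a polynomial in $(1-t)/t$ with nonnegative coefficients, so it does not increase with $t$. This is the only property that we need.

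Let $dF\ge0$ be the flux of pairs, distributed over all the variables that we held fixed. It contains the cosmic ray spectrum, the atmospheric cascade, the production cross section and the form factors. With $\rho=0$ for $t>1$,

$$
\phi(E;E_\mu>\epsilon)=\int\frac{dF}{\kappa Q}\;\rho\!\left(\frac{E}{\kappa Q}\right)\Theta(Q-E-\epsilon). \tag{4}
$$

Set $E'=E+\epsilon$ and keep only the pairs with $\kappa Q>E'$. They satisfy the step function because $\kappa\le1$. For each of them, monotonicity gives

$$
\rho\!\left(\frac{E}{\kappa Q}\right)\ge\left(\frac{E}{E'}\right)^2\rho\!\left(\frac{E'}{\kappa Q}\right).
$$

These pairs are exactly the ones that contribute to $\phi(E')$. Integrating over them proves Eq. (1).

For massless muons with only $h_{12}\neq0$, we have $\rho=3t^2$ and every step is an equality. Equation (1) therefore cannot be improved without information about the decay.

For $\phi\propto E^{-\gamma}$, it says that the fraction of neutrinos with a partner below $\epsilon$ obeys

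$$
\frac{\phi(E;E_\mu\le\epsilon)}{\phi(E)}\le1-\left(1+\frac\epsilon E\right)^{-\gamma-2}\le(\gamma+2)\frac{\epsilon}{E}. \tag{5}
$$

This remains true if the charm hadron takes all the energy of the incident proton, so that little else is left in the shower to trigger a veto.

## III. An Upper Limit on the Unaccompanied Prompt Flux

A muon triggers the veto if its initial energy exceeds a threshold $R$. This threshold is random, because it depends on the energy losses in the ice, but it is independent of the decay. Angular brackets in this section denote averages over $R$. We ignore all other muons in the shower, which can only increase the passing flux.

Let $A(E)$ be the exposure for down-going $\nu_\mu$ that interact in the detector. We assume that $G(E)=E^2A(E)$ is nondecreasing, as it is for a selection above an energy threshold, and we set $G=0$ for negative arguments. By Eq. (1), the number of prompt events that pass the veto satisfies

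$$
N\le\left\langle\int dE\,A(E)\left[\phi(E)-\frac{E^2\,\phi(E+R)}{(E+R)^2}\right]\right\rangle
=\left\langle\int dE\,\frac{\phi(E)}{E^2}\,\big[G(E)-G(E-R)\big]\right\rangle . \tag{6}
$$

The last bracket is nonnegative. We may therefore replace $\phi$ by any envelope $\Phi\ge\phi$ with $\int A\Phi\,dE<\infty$, and then undo the shift of variable.

Suppose that $\Phi$ falls no faster than $E^{-3}$, so that $\Phi(E+R)\ge\Phi(E)(1+R/E)^{-3}$. Then

$$
N\le\int dE\,A(E)\,\Phi(E)\,\mathcal P(E),\qquad \mathcal P(E)=1-\left\langle\left(1+\frac RE\right)^{-5}\right\rangle . \tag{7}
$$

The prompt spectrum itself may have any shape below $\Phi$. Thus Eq. (7) maximizes over all production cross sections at once. For the veto by the partner alone, it is saturated by the extremal decay of Section II when $\phi=\Phi\propto E^{-3}$.

To evaluate $\mathcal P$, we use the standard scaling model of muon transport. A muon loses energy continuously at a rate $a$. It also suffers discrete losses $E_\mu\to(1-v)E_\mu$ at an energy-independent rate $dn(v)$ per unit depth.

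Let $S_x$ be the product of the factors $1-v$ up to depth $x$. A muon of initial energy $\epsilon$ reaches slant depth $X$ with energy $S_X(\epsilon-a\int_0^X dx/S_x)$. If the veto requires an energy $E_d$ at the detector, then

$$
R=\frac{E_d}{S_X}+a\int_0^X\frac{dx}{S_x}. \tag{8}
$$

The mean of $R$ diverges because of losses with $v\to1$. We therefore choose a small number $\eta$ and count every loss with $v>1-\eta$ as destroying the muon. Define

$$
\lambda=\int_{1-\eta}^1dn,\qquad \beta=\int_0^{1-\eta}\frac{v}{1-v}\,dn .
$$

With probability $e^{-\lambda X}$ no such loss occurs. The remaining losses form an independent Poisson process, for which $\langle1/S_x\rangle=e^{\beta x}$. Since $(1+R/E)^{-5}$ is convex in $R$, Jensen's inequality gives, for every $\eta$,

$$
\mathcal P(E)\le1-e^{-\lambda X}\left(1+\frac{\bar R}{E}\right)^{-5},\qquad
\bar R=E_d\,e^{\beta X}+\frac a\beta\left(e^{\beta X}-1\right). \tag{9}
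$$

We measure depth in km of water equivalent (km w.e.). The mean loss in ice is fitted by $a+bE_\mu$ with $a=0.259$ TeV and $b=0.363$ per km w.e. [16]. We adopt the larger values $a=0.30$ TeV and $b=0.38$.

Following the division among processes in Ref. [17], we split $b$ into two parts. A soft part $b_s=0.18$, with $v\le0.1$, represents pair production. A hard part $b_h=0.20$ represents bremsstrahlung and photonuclear losses, and we give all of it the bremsstrahlung spectrum

$$
\frac{dn}{dv}=b_h\left[\frac{4(1-v)}{3v}+v\right].
$$

Integration gives

$$
\lambda=b_h\left[-\frac43\ln(1-\eta)-\frac\eta3-\frac{\eta^2}{2}\right],\qquad
\beta\le\frac{b_s}{0.9}+b_h\left[\ln\frac1\eta+\frac{1-\eta}{3}-\frac{(1-\eta)^2}{2}\right]. \tag{10}
$$

For $E_d$ we take 0.13 TeV, the threshold fitted in IceCube's starting track analysis [18]. Table I shows the result. At the center of IceCube, about 1.8 km w.e. deep, the three slant depths correspond to $\cos\theta=0.9$, 0.6 and 0.45.

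**Table I.** Upper limits on $\mathcal P$ from Eqs. (9) and (10), rounded upward. Parentheses give $\bar R$ in TeV, and $X$ is in km w.e. Each entry also holds at higher energy and at smaller depth.

| $E$ | $\eta$ | $\beta$ | $\lambda$ | $X=2$ | $X=3$ | $X=4$ |
|---|---|---|---|---|---|---|
| 30 TeV | 0.20 | 0.511 | 0.0422 | 0.27 (1.41) | 0.44 (2.74) | 0.61 (4.95) |
| 100 TeV | 0.10 | 0.640 | 0.0204 | 0.12 (1.68) | 0.22 (3.61) | 0.36 (7.27) |
| 300 TeV | 0.05 | 0.772 | 0.0101 | 0.053 (2.04) | 0.11 (4.87) | 0.20 (11.0) |
| 1 PeV | 0.02 | 0.952 | 0.0040 | 0.022 (2.67) | 0.048 (7.42) | 0.11 (19.7) |

The northern sky supplies the envelope. Up-going prompt neutrinos are not vetoed, so the prompt flux cannot exceed the up-going excess over the conventional flux. We call this excess the signal flux. Between 15 TeV and 5 PeV it is described by [19]

$$
\phi_N=1.44^{+0.25}_{-0.26}\times10^{-18}\left(\frac{E}{100\ {\rm TeV}}\right)^{-2.37\pm0.09}{\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}} . \tag{11}
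$$

We take $\Phi=\phi_N$. A different normalization rescales the limit in proportion.

Even if charm produced all of $\phi_N$, only the fractions in Table I would appear as unaccompanied $\nu_\mu$ in the southern sky. For $\cos\theta>0.6$ they are 44% above 30 TeV, 22% above 100 TeV and 4.8% above 1 PeV.

The starting track data show no such deficit. They give a normalization of $1.68^{+0.19}_{-0.22}\times10^{-18}$ at 100 TeV and an index of 2.58 [18]. Their sensitivity at low energy comes mainly from $\cos\theta\gtrsim0.6$ [20]. The conclusion of Ref. [1] that charm cannot supply the signal therefore extends, for down-going muon neutrinos, to every production cross section.

## IV. An Upper Limit on the Forward Charm Flux

We now bound the forward flux before any veto. The $\bar D^0$ and $\Lambda_c$ considered in Ref. [1] have no decays to $\tau\nu_\tau$. The largest available mass differences are $m_{D^0}-m_{\pi^\pm}=1.725$ GeV and $m_{\Lambda_c}-m_n=1.347$ GeV, both below $m_\tau=1.777$ GeV. Their flux $\phi_F$ thus adds to the $\nu_\mu$ flux and not to the $\nu_\tau$ flux, whatever its spectrum.

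We assume that the cosmic flux is isotropic and undergoes standard mixing. At each energy the sources emit flavor fractions $(f,1-f,0)$ with $f\le1/2$, which includes pion decay with or without muon damping. Unitarity then limits the ratio of $\nu_\tau$ to $\nu_\mu$ at Earth. Bounds of this kind are known [21,22], and we derive the one that we need.

Put $e_i=|U_{ei}|^2$ and $d_i=|U_{\tau i}|^2-|U_{\mu i}|^2$. Then $\sum_i d_i=0$ and $|U_{\mu i}|^2=(1-e_i-d_i)/2$. The flavor fractions at Earth satisfy

$$
f_\tau-f_\mu=\frac{3f-1}{2}\sum_i\left(e_i-\tfrac13\right)d_i-\frac{1-f}{2}\sum_id_i^2
\le\frac{(3f-1)^2}{8(1-f)}\left(P_{ee}-\tfrac13\right), \tag{12}
$$

where $P_{ee}=\sum_ie_i^2$ and the inequality follows by completing the square.

Oscillation data give $P_{ee}\simeq0.55$ [23], and we allow $0.5\le P_{ee}\le0.57$. For $f\le1/2$ the right side of Eq. (12) is then below 0.03. In addition, $f_e\le fP_{ee}+(1-f)(1-P_{ee})\le1/2$, so $f_\mu+f_\tau\ge1/2$. Hence, for any $\theta_{23}$ and any CP phase,

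$$
\frac{f_\tau}{f_\mu}\le\frac{0.5+0.03}{0.5-0.03}<r\equiv1.13 . \tag{13}
$$

Centrally produced charm has $\nu_\tau/\nu_\mu\approx0.1$ [24] and obeys the same bound by a wide margin. Every contribution to the signal flux other than $\phi_F$ therefore satisfies Eq. (13). In terms of the total signal fluxes $\phi_\mu$ and $\phi_\tau$,

$$
\phi_F(E)\le\phi_\mu(E)-\phi_\tau(E)/r . \tag{14}
$$

IceCube found seven $\nu_\tau$ candidates in 9.7 years, with a median expected energy of about 200 TeV [14]. It predicts 6.4 signal events and 0.5 background events for the per-flavor flux of Ref. [25],

$$
\Phi_0=2.23\times10^{-18}\,(E/100\ {\rm TeV})^{-2.5}\ {\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}} .
$$

Let $A_\tau(E)$ be the exposure of that search, and define the normalized average

$$
[\phi]=\frac{\int A_\tau\,\phi\,dE}{\int A_\tau\,\Phi_0\,dE}.
$$

For any spectrum, the mean count is $\bar n=0.5+6.4\,[\phi_\tau]$. We keep the background fixed because the total signal flux is no larger than about $\Phi_0$. Averaging Eq. (14) gives

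$$
[\phi_F]\le[\phi_\mu]-\frac{\bar n-0.5}{7.23}. \tag{15}
$$

Seven observed events imply $\bar n\ge3.89$ at 90% confidence. Thus

$$
[\phi_F]\le[\phi_\mu]-0.47 . \tag{16}
$$

No spectrum has been assumed for the prompt or the cosmic component.

The remaining input is their measured sum, Eq. (11). The ratio $\phi_N/\Phi_0=0.645\,(E/100\ {\rm TeV})^{0.13}$ varies slowly, so its average depends little on the shape of $A_\tau$. We evaluate it at 400 TeV, twice the median energy. Adding the errors of Eq. (11) in quadrature gives $[\phi_\mu]=0.77\pm0.17$. Evaluation at 1 PeV would raise the central value by 0.10.

With $\bar n=7$, the right side of Eq. (15) equals $0.77-0.90=-0.13$. The one-sided 90% margins are:

- $(7-3.89)/7.23=0.43$ from the event count;
- $1.28\times0.17=0.22$ from $[\phi_\mu]$;
- $1.28\times0.15\times0.47=0.09$ from an assumed 15% uncertainty on the exposure and on residual anisotropy.

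Their sum in quadrature is 0.49. Rounding upward, we obtain at approximately 90% confidence

$$
[\phi_F]<0.37 . \tag{17}
$$

Equivalently, as an average over the $\nu_\tau$ exposure,

$$
E^2\phi_F<8.3\times10^{-9}\left(\frac{E}{100\ {\rm TeV}}\right)^{-0.5}{\rm GeV\,cm^{-2}s^{-1}sr^{-1}} . \tag{18}
$$

This is 48% of the measured signal flux. Requiring only that $\phi_F$ not exceed that flux would give $[\phi_F]<0.77+0.22=0.99$, which is 2.7 times weaker.

The same argument applies to a prompt component with $\nu_\tau/\nu_\mu=k<r$, for which the limit is divided by $1-k/r$. For the entire prompt flux with $k\le0.1$, including $D^\pm$ and $D_s$, it becomes 0.41.

Equations (17) and (18) reinterpret published results and do not come from a new fit to the events. They use Eq. (11) as a description of the summed signal flux, and they combine the errors approximately. Doubling the exposure uncertainty raises the limit to 0.39.

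The observed count is somewhat above the 5.4 events expected for equal flavors, and five events would have given 0.57. A preliminary sample of six double cascades also agrees with equal flavors [26]. We do not add it because it overlaps with earlier searches.

## V. Conclusions

We have bounded the charm contribution to IceCube's neutrino flux without parameterizing charm production.

The $V-A$ current implies the sharp inequality (1), which ties the partner muons to the neutrino spectrum itself. For any cross section consistent with the up-going flux, charm yields at most 22% of that flux as unaccompanied muon neutrinos above 100 TeV, and at most 5% above 1 PeV, for $\cos\theta>0.6$. These numbers hold within the transport model of Section III. Independently, the observed tau neutrinos limit forward $\bar D^0\Lambda_c$ production to less than half of the signal flux at a few hundred TeV.

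If the prompt spectrum is assumed to have the Sibyll shape, the limit of Ref. [3] remains numerically stronger than ours. The gain here is that no such assumption is needed. The main conclusion of Halzen and Wille no longer depends on a factorized cross section, the ISR normalization, a range of energy dependences or a cosmic ray model.
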